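\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Rational covers of varieties of complexity less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective variety of absolute complexity less than two has a
rational double cover. For such varieties this answers a question of Brown,
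M\textsuperscript{c}Kernan, Svaldi and Zong. We also show that their bound $3/2$ for
rationality is optimal, and that singular varieties are unirational below $11/6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s_intro}

It is much easier to recognise that a variety is rationally connected than to parametrise
it. Most constructions of parametrisations start from explicit equations or from a
classification. Brown, M\textsuperscript{c}Kernan, Svaldi and Zong \cite{BMSZ} found a
criterion of a different kind. It holds in every dimension, and to apply it one only has
to count divisors.

\begin{definition}[{\cite[1.7]{BMSZ}}]
Let $(X,\Delta)$ be a log pair, with $X$ proper of dimension $n$. Write $d$ for the sum of
the coefficients of $\Delta$, and $\rho$ for the rank of the Weil divisors on $X$ up to
algebraic equivalence. The \textbf{absolute complexity} is $\gamma(X,\Delta)=n+\rho-d$.
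\end{definition}

Suppose that $(X,\Delta)$ is log canonical and that $-(K_X+\Delta)$ is nef. By
\cite[1.2]{BMSZ}, $X$ is toric if $\gamma<1$. By \cite[1.8]{BMSZ}, if $\gamma<3/2$ then $X$
has a rational cover of degree at most two, which is \'etale in codimension one. The
authors of \cite{BMSZ} end their introduction by suggesting that a rational cover should
exist as soon as $\gamma<2$. We prove this for smooth projective varieties, with no
increase in the degree of the cover:

\begin{theorem}\label{t_main}
Let $X$ be a smooth, or more generally a locally factorial, projective variety. Let
$(X,\Delta)$ be a log canonical pair with $-(K_X+\Delta)$ nef.

If $\gamma(X,\Delta)<2$ then there is a finite surjective morphism $X'\to X$ of degree at
most two from a rational variety $X'$.
\end{theorem}

\begin{corollary}\label{c_main}
A smooth variety as in \eqref{t_main} is unirational, and its Brauer group is killed by two.
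\end{corollary}

When $X$ is smooth and $\gamma<3/2$, the cover of \cite[1.8]{BMSZ} is trivial and $X$ itself
is rational. This stops being true exactly at $3/2$:

\begin{theorem}\label{t_example}
For every $n\geq5$ there is a log smooth, log canonical pair $(X,\Delta)$ with
\[
2(K_X+\Delta)\sim0\qquad\text{and}\qquad\gamma(X,\Delta)=3/2,
\]
where $X$ is a simply connected projective variety of dimension $n$ which is not stably
rational.
\end{theorem}

So the cover in \eqref{t_main} must be allowed to ramify. If the suggestion of \cite{BMSZ}
is read as asking for a cover which is \'etale in codimension one, then it is false.

With no hypothesis on the singularities we prove:

\begin{theorem}\label{t_singular}
Let $(X,\Delta)$ be a proper log canonical pair with $-(K_X+\Delta)$ nef.
\begin{enumerate}
\item If $\gamma(X,\Delta)<11/6$ then $X$ is unirational.
\item If $\gamma(X,\Delta)<5/3$, $X$ is projective and $\Cl(X)$ is torsion free, then $X$
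has a rational cover of degree at most two.
\item If $\gamma(X,\Delta)<2$ and $X$ is projective, then $X$ is unirational, except
possibly when its Cox ring is defined by a single equation
\[
x^2=y^3+Ay+B,
\]
where $A$ and $B$ are polynomials in the other generators, $A$ vanishes to order at least
four at the origin, and $B$ vanishes to order five.
\end{enumerate}
\end{theorem}

The closest earlier work, after \cite{BMSZ}, is due to Enwright, Li and Y\'a\~nez
\cite{ELY}. They prove that if $\gamma<2$ then $X$ is of Fano type and the spectrum of its
Cox ring has a compound Du Val singularity. This is our starting point. They also show
that for $\gamma<3/2$ the cover may be taken to be of cluster type. Moraga \cite{Moraga}
expresses the least absolute complexity of $X$ through a log canonical threshold on the Cox
ring, and bounds the degree of irrationality of a klt Fano variety in terms of it. As far
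as we know, no general parametrisation theorem was available for $\gamma\geq3/2$, which is
where singularities of types $D$ and $E$ appear.

The bound in \eqref{t_main} cannot be improved:

\begin{example}[cf.\ \cite{BMSZ}]
Let $X$ be the product of an elliptic curve and $\PP^{n-1}$, and let $\Delta$ be the
pullback of the coordinate hyperplanes. Then $\gamma=2$ and $X$ is not unirational.
\end{example}

The exceptional equations in (3) of \eqref{t_singular}, which are those of type $E_8$, do
occur:

\begin{example}\label{e_e8}
Let $f(w_0,\dots,w_k)$ be a general form of degree $30m$, where $k\geq1$. Let $X$ be the
hypersurface
\[
x^2=y^3+z^5+f\qquad\text{in}\qquad\PP(15m,10m,6m,1,\dots,1),
\]
and let $\Delta=\sum(w_i=0)+\frac16(z=0)$. This is a log canonical Calabi--Yau pair with
$\gamma=11/6$. Birationally, $X$ is fibred over $\PP^k$ in del Pezzo surfaces of degree one.
\end{example}

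We do not know whether the varieties in \eqref{e_e8} are all unirational, so for singular
varieties we fall short of the full question by this one type. The unirationality of del
Pezzo surfaces of degree one over a non-closed field is a classical open problem. The first
unirational examples of Picard rank one were found only recently \cite{CLOP}.

Here is an outline of the proofs. The Cox ring of $X$ has a single relation $Q$, which is
homogeneous for the class group. The bound on $\gamma$ provides a monomial of small degree
in $Q$. One of the variables of this monomial must have large weight, and by homogeneity
the whole of $Q$ then has small degree in that variable. This turns local information at
the origin into a global fibration. In type $D$ the fibres are conics, quadrics or
Ch\^atelet surfaces, and in \S\ref{s_D} we parametrise them after one quadratic extension
which respects the grading.

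What remains is a Weierstrass equation, see \S\ref{s_weierstrass}. Smoothness is used in
\S\ref{s_factorial}. We walk from an ample class, in the direction opposite to the class of
$y$, until we hit a facet of the effective cone. The facet defines a one parameter
subgroup, which has to act freely on the semistable locus. This forces $x$ and $y$ to have
degrees exactly $3$ and $2$ for that subgroup, and it rules out enough monomials to bring us
back to Ch\^atelet surfaces.

For singular varieties, type $E_7$ leads to del Pezzo surfaces of degree two with no visible
rational point in general position. In \S\ref{s_contact} we use curves which have contact
of order five with the surface at infinity. Such curves were used by Ulas \cite{Ulas} and by
Salgado and van Luijk \cite{SvL} to produce rational points. Our observation is that, when
all the parameters vary, the space of these curves is again a graded hypersurface, now of
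type $D$. So it is unirational.

The examples of \eqref{t_example} are built in \S\ref{s_example}. They degenerate to two
rational varieties which meet along a stably irrational fourfold of Hassett, Pirutka and
Tschinkel \cite{HPT}. This way of using the obstruction of Nicaise and Shinder \cite{NS} is
due to Nicaise and Ottem \cite{NO}.

\section{Preliminaries}

We work over $\C$. The letter $K$ on its own denotes a field of characteristic zero.

\subsection{Notation and Conventions}

The \emph{order} $\ord f$ of a polynomial $f$ is the least total degree of one of its
monomials, and $\ord0=\infty$. We write $\mu\in f$ if the monomial $\mu$ occurs in $f$. We
say that $f$ is \emph{free of} a variable if it does not involve that variable. The degree
of $f$ in the variable $z$ is $\deg_zf$. A field is \emph{rational} if it is purely
transcendental over $\C$.

\subsection{Cox Rings}\label{s_cox}

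Let $X$ be a projective variety of Fano type. Its Cox ring is a finitely generated normal
domain graded by $\Cl(X)$. The variety $Y=\Spec\Cox(X)$ has dimension $N=n+\rho$, and the
group $H=\Spec\C[\Cl(X)]$ acts on it. We use the following facts from
\cite[\S1.5, \S1.6]{ADHL}.

The field $\C(X)$ consists of the homogeneous fractions of degree zero. Fix an ample class
$\theta$, and call a point of $Y$ \emph{semistable} if some homogeneous function, whose
degree is a positive multiple of $\theta$, does not vanish there. If $X$ is locally
factorial then $H$ acts freely on the semistable points.

If $X$ is locally factorial then $\Cl(X)$ is also torsion free. Indeed, a torsion line
bundle $L$ has $h^0(L)=\chi(L)=\chi(\mathcal O_X)=1$, by Kawamata--Viehweg vanishing.

\begin{theorem}[{\cite[Theorem 2, Lemma 2.56]{ELY}}]\label{t_ely}
Let $(X,\Delta)$ be a projective log canonical pair with $-(K_X+\Delta)$ nef and
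$\gamma(X,\Delta)<2$.

Then $X$ is of Fano type, and $Y$ has at worst a compound Du Val singularity at its vertex.
If in addition $K_X+\Delta\sim_{\R}0$, and $g_i\in\Cox(X)$ defines the component of $\Delta$
with coefficient $a_i$, then $(Y,\sum a_i(g_i=0))$ is log canonical.
\end{theorem}

The last assertion goes back to \cite{KO}, see also \cite[\S3]{BMSZ}. By \eqref{t_ely} and
the graded Nakayama lemma, there are two possibilities. Either $\Cox(X)$ is a polynomial
ring, in which case $X$ is rational, or
\[
\Cox(X)=\C[x_0,\dots,x_N]/(Q),
\]
where the $x_i$ and $Q$ are homogeneous, $Q$ is irreducible and $\ord Q\geq2$.

\begin{lemma}\label{l_weights}
In the second case, choose any coordinates on $\Af^{N+1}$ centred at the origin, and give
them positive integer weights $w_0,\dots,w_N$. Let $w(Q)$ be the least weight of a monomial
of $Q$.

Then
\[
\sum w_i-w(Q)\geq\bigl(N-\gamma(X,\Delta)\bigr)\min_iw_i.
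\]
\end{lemma}
\begin{proof}
As $X$ is of Fano type, $-(K_X+\Delta)$ is semiample. Enlarging $\Delta$ only strengthens
the inequality, so we may assume that $K_X+\Delta\sim_{\R}0$. Lift the $g_i$ to polynomials.
They vanish at the origin. By \eqref{t_ely} and inversion of adjunction \cite{Kawakita}, the
pair $(\Af^{N+1},Y+\sum a_i(g_i=0))$ is log canonical at the origin. The log discrepancy of
the monomial valuation $w$ is at most $\sum w_i-w(Q)-d\min w_i$, and $d=N-\gamma$.
\end{proof}

\subsection{Graded Hypersurfaces}

\begin{definition}\label{d_graded}
Let $\Lambda$ be a lattice. Give variables $x_0,\dots,x_N$ degrees which generate $\Lambda$
and lie in an open half space. A \textbf{graded hypersurface} is the zero locus
$Y\subset\Af^{N+1}$ of an irreducible homogeneous polynomial $Q$ of order at least two.

Let $\C(Y)_0$ be the field of homogeneous fractions of degree zero. We say that $Y$, or $Q$,
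is \textbf{$2$-rational} if $\C(Y)_0$ has a rational extension of degree at most two.
\end{definition}

The hypersurface of \S\ref{s_cox} is graded by $\Lambda=\Cl(X)/\text{torsion}$. The half
space is given by the degree with respect to an ample divisor.

For each graded hypersurface we fix an \emph{injective} homomorphism
$\omega\colon\Lambda\to\R$ which is positive on the degrees of the variables. We call
$\omega(f)=\omega(\deg f)$ the \emph{weight} of $f$, and we normalise so that $\omega(Q)=1$.
Variables of equal weight have equal degree, so we may make linear changes among them.

Choose Laurent monomials whose degrees form a basis of $\Lambda$. They generate $\C(Y)$ as a
purely transcendental extension of $\C(Y)_0$. In particular a $2$-rational hypersurface is
unirational.

Now let $s$ be a root of a polynomial over $\C(Y)$ which is homogeneous, once $s$ is given a
suitable degree in $\Lambda$. Dividing $s$ by a Laurent monomial of that degree gives a root
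$s_0$ of a polynomial over $\C(Y)_0$, of the same degree as the first. So $\C(Y)(s)$ inherits
the grading, and its subfield of degree zero is $\C(Y)_0(s_0)$.

\begin{lemma}\label{l_principle}
Let $Y$ be a graded hypersurface, and let $s$ be a root of a homogeneous linear or quadratic
equation over $\C(Y)$.

If the field $\C(Y)(s)$ is generated over $\C$ by $N$ homogeneous elements then $Y$ is
$2$-rational. In particular, this is the case if $Q$ has degree one in some variable.
\end{lemma}
\begin{proof}
The generators are algebraically independent, as $\dim Y=N$. So $\C(Y)_0(s_0)$ is the
function field of the torus whose characters are the Laurent monomials of degree zero in
these generators. For the last assertion, take $s=1$ and solve $Q=0$ for the variable.
\end{proof}

\subsection{Surfaces over a Field}

\begin{lemma}\label{l_conic}
Let $y$ and $u$ be indeterminates over $K$, and let $\alpha,b,c\in K[y]$, where $\alpha$ has
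degree one. If
\[
x^2=\alpha u^2+bu+c\qquad\text{and}\qquad s^2=\alpha,
\]
then $K(y,u,x,s)$ is equal to $K(s,u)$ or to $K(s,x-su)$.
\end{lemma}
\begin{proof}
We have $y\in K(s)$. If $x'=x-su$ then $(2sx'-b)u=c-x'^2$. Either $2sx'=b$, so that
$x\in K(s,u)$, or we can solve for $u$.
\end{proof}

\begin{lemma}\label{l_cubic}
Let $\epsilon\in K$, and let $g\in K[y,z]$ have degree three, with $y^3\in g$. If
$\epsilon=0$, assume that $g$ is not a polynomial in one linear form over $\bar K$.

Then the surface $x^2+\epsilon xz^2=g$ is unirational over $K$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2]{Kollar}, an irreducible cubic surface over $K$ is unirational if it has
a smooth $K$-point and is not a cone. Our surface is geometrically irreducible, since
$\epsilon^2z^4+4g$ has odd degree in $y$. Its closure
\[
x^2v+\epsilon xz^2=v^3g(y/v,z/v)
\]
contains the smooth point $y=z=v=0$.

At the vertex of a cone all second derivatives of the equation vanish. This gives
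$v=x=\epsilon z=0$. If $\epsilon\neq0$, this point is not on the surface, because $y^3\in g$.
If $\epsilon=0$, the plane cubic $g=0$ would have a triple point at infinity, and we have
excluded this.
\end{proof}

\section{Double points with a cubic term}\label{s_D}

\begin{proposition}\label{p_D}
Let $Q=x^2-G$ define a graded hypersurface, where $G$ is free of $x$ and has order three.

If the cubic part of $G$ is not the cube of a linear form then $Q$ is $2$-rational.
\end{proposition}

In the next three lemmas $Y$ is a graded hypersurface with equation
\[
x^2=\alpha u^2+bu+c,
\]
where $\alpha\neq0$, $b$ and $c$ are polynomials free of $x$ and $u$.

\begin{lemma}\label{l_linear}
If $\alpha$ has degree one in some variable $y$ then $Y$ is $2$-rational.
\end{lemma}
\begin{proof}
Apply \eqref{l_conic} over the field generated by the variables other than $x$, $u$ and $y$.
Give $s$ the degree $\deg x-\deg u$ and apply \eqref{l_principle}.
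\end{proof}

\begin{lemma}\label{l_quadric}
Let $z$ and $y$ be two further variables. Suppose that $b=b_1z+b_0$ and
$c=c_2z^2+c_1z+c_0$, where $\alpha$, the $b_i$ and the $c_i$ are free of $z$.

If $c_2\neq0$, both $\alpha$ and $c_2$ are free of $y$, and $\deg_yb_1=1$, then $Y$ is
$2$-rational.
\end{lemma}
\begin{proof}
Adjoin a root $r$ of $\alpha r^2+b_1r+c_2$, of degree $\deg u-\deg z$. Let $F$ be the field
generated by $r$ and the variables other than $x$, $u$, $z$ and $y$. As $r\neq0$, we have
$y\in F$. If $u'=u-rz$ then
\[
x^2=\alpha u'^2+b_0u'+c_0+z\bigl((2\alpha r+b_1)u'+b_0r+c_1\bigr).
\]
Now $(2\alpha r+b_1)^2=b_1^2-4\alpha c_2$ has degree two in $y$, so it is non-zero, and $u'$
is transcendental over $F$. We may therefore solve for $z$. Thus $\C(Y)(r)=F(x,u')$ and
\eqref{l_principle} applies.
\end{proof}

\begin{lemma}\label{l_chatelet}
Let $z$ be a further variable. If $\alpha$ is free of $z$, $\deg_zb\leq1$ and $\deg_zc=3$,
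then $Y$ is $2$-rational.
\end{lemma}
\begin{proof}
Let $W$ be the set of variables other than $x$, $u$ and $z$. Let $\Lambda_0\subset\Lambda$
be the subgroup generated by their degrees. Replacing $u$ by the homogeneous element
$u+b/(2\alpha)$, we have $\C(Y)=\C(W)(x,u,z)$, where
\begin{equation*}\tag{$*$}
x^2-\alpha u^2=P(z)=p_3z^3+p_2z^2+p_1z+p_0 .
\end{equation*}
The coefficients $p_j\in\C(W)$ are homogeneous and $p_3\neq0$.

Suppose first that $\Lambda_0=\Lambda$. Divide $x$, $u$ and $z$ by Laurent monomials in $W$
of the same degrees. We see that $\C(Y)_0$ is the function field of a surface $S$ of the form
$(*)$ over the rational field $K=\C(W)_0$. By \eqref{l_cubic}, $S$ is unirational over $K$,
so it has a $K$-point $(x_0,u_0,z_0)$ with $P(z_0)\neq0$. Put
\[
t=\frac1{z-z_0},\qquad x_1=t^2\,\frac{x_0x-\alpha u_0u}{P(z_0)},\qquad
u_1=t^2\,\frac{x_0u-u_0x}{P(z_0)}.
\]
These generate $K(S)$, and $x_1^2-\alpha u_1^2=t^4P(z)/P(z_0)$ is a monic quartic in $t$.
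Write it as $h^2+l$, where $h\in K[t]$ is a monic quadratic and $l\in K[t]$ has degree at
most one. If $\xi=x_1-h$ then $\xi$ and $t$ are algebraically independent over $K$, and
\[
\alpha u_1^2=2\xi h(t)+\xi^2-l(t).
\]
The right hand side is quadratic in $t$, with leading coefficient $2\xi$. By
\eqref{l_conic}, $K(S)$ becomes purely transcendental over $K$ when we adjoin a square root
of $2\xi/\alpha$. So $Y$ is $2$-rational.

Now suppose that $\Lambda_0\neq\Lambda$. We show that $\C(Y)_0$ is already rational. It is
generated by the lattice $M$ of Laurent monomials of degree zero in $x$, $u$, $z$ and $W$.
Its transcendence degree is one less than the rank of $M$.

We look for a linear function $\lambda$ of the exponents $e_x$, $e_u$, $e_z$ with two
properties: it is integral on $M$, and on the terms of $(*)$ it takes exactly two values,
which differ by one. Choose a prime $p$ and a non-zero homomorphism
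$\chi\colon\Lambda\to\Z/p$ which kills $\Lambda_0$. Writing $\chi(x)$ for $\chi(\deg x)$,
and so on, we have
\[
2\chi(x)=2\chi(u)=j\chi(z)\qquad\text{whenever $p_j\neq0$.}
\]
There are three cases.
\begin{itemize}
\item If $P=p_3z^3$, take $\lambda=e_x+e_u+e_z$.
\item If $p=2$ then $\chi(z)=0$. Take $\lambda=(\chi(x)e_x+\chi(u)e_u)/2$, where the values
of $\chi$ are read as $0$ or $1$.
\item Otherwise $p$ is odd and $p_j\neq0$ for some $j\leq2$. As $\chi\neq0$ we have
$\chi(z)\neq0$, and so $p$ divides $3-j$ for every such $j$. Hence $p=3$, $P=p_3z^3+p_0$ and
$\chi(x)=\chi(u)=0$. Take $\lambda=e_z/3$.
\end{itemize}
In each case the terms on which $\lambda$ takes the larger value add up, up to sign, to one
of $p_3z^3$, $x^2$, $\alpha u^2$ or $x^2-\alpha u^2$. None of these is zero in $\C(Y)$.

Clear denominators in $(*)$ and divide by one of its monomials on which $\lambda$ takes the
smaller value. We get a relation $f\mu+g=0$, where $\mu\in M$, $\lambda(\mu)=1$, the elements
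$f$ and $g$ lie in the ring generated by $M\cap\ker\lambda$, and $f\neq0$. So $\C(Y)_0$ is
generated by a basis of $M\cap\ker\lambda$. The size of this basis is the transcendence
degree, and so $\C(Y)_0$ is rational.
\end{proof}

\begin{proof}[Proof of \eqref{p_D}]
Let $G_3$ be the cubic part of $G$. Suppose that every variable of $G_3$ has weight $1/3$.
As $G_3$ is not a cube it has a factor of multiplicity one, so the projective hypersurface
$G_3=0$ has a smooth point. After a linear change we may assume that $u^3\notin G$ and
$u^2y\in G$. By homogeneity $G$ is quadratic in $u$, and the coefficient of $u^2$ has degree
one in $y$. We conclude by \eqref{l_linear}.

Otherwise there is a monomial $uzy\in G$, possibly with repeated variables, such that
\[
\omega(u)\geq\omega(z)\geq\omega(y)\qquad\text{and}\qquad\omega(u)>1/3 .
\]
Thus $G=\alpha u^2+bu+c$, with $\alpha$, $b$ and $c$ free of $u$. If $\alpha=0$ we apply
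\eqref{l_principle}. If $z=u$ then $y\in\alpha$, so that $\deg_y\alpha=1$, and we apply
\eqref{l_linear}.

So assume that $\alpha\neq0$ and $z\neq u$. As $G$ has order three, $\alpha$ is not constant.
Therefore
\[
0<\omega(\alpha)=1-2\omega(u)=\omega(y)+\omega(z)-\omega(u)\leq\omega(y).
\]
If $\alpha$ involves $y$ or $z$, it has degree one in that variable and \eqref{l_linear}
applies. We may therefore assume that $\alpha$ is free of both. Since $\omega(u)<1/2$ we have
$\omega(z)>1/4$. Also $\omega(b)=\omega(y)+\omega(z)\leq2\omega(z)$. Hence
\[
b=b_2z^2+b_1z+b_0\qquad\text{and}\qquad c=c_3z^3+c_2z^2+c_1z+c_0,
\]
where the coefficients are free of $z$ and $b_2$ is a constant.

Suppose that $b_2\neq0$. The homogeneous substitution $u\mapsto u-c_3z/b_2$ removes the terms
divisible by $z^3$. Then $G$ is quadratic in $z$, and the coefficient of $z^2$ is $b_2u$ plus
terms free of $u$. Apply \eqref{l_linear} with $z$ in the place of $u$.

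If $b_2=0$ and $c_3\neq0$, apply \eqref{l_chatelet}.

Finally suppose that $b_2=c_3=0$. Then $y\neq z$ and $y\in b_1$, so that $\deg_yb_1=1$. If
$c_2=0$ then $Q$ has degree one in $z$, and we apply \eqref{l_principle}. If not, then
$\omega(c_2)=2\omega(y)-\omega(\alpha)<2\omega(y)$, so $\deg_yc_2\leq1$. If $c_2$ involves
$y$, apply \eqref{l_linear} with $z$ in the place of $u$. If it does not, apply
\eqref{l_quadric}.
\end{proof}

\section{Reduction to Weierstrass form}\label{s_weierstrass}

\begin{proposition}\label{p_form}
Let $(X,\Delta)$ be as in \eqref{t_ely} and put $\gamma=\gamma(X,\Delta)$. Suppose that
$\Cox(X)$ is not a polynomial ring, and grade it by $\Cl(X)/\text{torsion}$.

Then either $Y$ is $2$-rational, or in suitable homogeneous coordinates
\[
Q=x^2-y^3-Ay-B,
\]
where $A$ and $B$ are free of $x$ and $y$, $\ord A\geq3$ and $\ord B\geq4$. In the second
case:
\begin{enumerate}
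\item $\ord A=3$ or $\ord B\leq5$;
\item $\gamma\geq5/3$;
\item if $\gamma<11/6$ then $\ord A=3$ or $\ord B=4$.
\end{enumerate}
\end{proposition}
\begin{proof}
With all weights equal to one, \eqref{l_weights} gives $\ord Q\leq\gamma+1<3$. So the
quadratic part $Q_2$ of $Q$ is non-zero.

If a variable of $Q_2$ has weight different from $1/2$, then some variable of $Q_2$ has
weight greater than $1/2$, and $Q$ has degree one in it. If they all have weight $1/2$ and
$Q_2$ has rank at least two, then after a linear change $x_0x_1\in Q$ and $x_0^2\notin Q$, so
that $Q$ has degree one in $x_0$. In both cases \eqref{l_principle} applies.

Otherwise we may complete the square and write $Q=x^2-G$, where $G$ is free of $x$ and
$\ord G\geq3$. If $\ord G\geq4$ then \eqref{l_weights}, with weights $(2,1,\dots,1)$, gives
$\gamma\geq2$. So $\ord G=3$. By \eqref{p_D} we may assume that the cubic part of $G$ is the
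cube of a linear form. This form is homogeneous, and we take it as a coordinate $y$. Then $G$
is a monic cubic in $y$, and completing the cube gives the stated equation.

We apply \eqref{l_weights} three more times, listing the weights of $x$ and $y$ first. If (1)
fails then the weights $(3,2,1,\dots,1)$ have $w(Q)=6$, which gives $\gamma\geq2$. The weights
$(6,4,3,\dots,3)$ have $w(Q)=12$, which gives (2). If $\ord A\geq4$ and $\ord B\geq5$ then the
weights $(15,10,6,\dots,6)$ have $w(Q)=30$, which gives $\gamma\geq11/6$.
\end{proof}

\section{A facet of the effective cone}\label{s_factorial}

\begin{proposition}\label{p_factorial}
In \eqref{p_form}, if $X$ is locally factorial then $Y$ is $2$-rational.
\end{proposition}

We may assume that $Q=x^2-y^3-Ay-B$, as in \eqref{p_form}. Recall that $\Lambda=\Cl(X)$ is
torsion free.

\begin{lemma}\label{l_level}
There is a homomorphism $\ell\colon\Lambda\to\Z$, which we call the level, such that:
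\begin{enumerate}
\item every variable has non-negative level, $x$ has level $3$ and $y$ has level $2$;
\item every monomial of $A$ or of $B$ contains a variable of odd level;
\item every monomial of $B$ contains a variable whose level is prime to $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=\deg x-\deg y$, so that $\deg x=3a$ and $\deg y=2a$. The effective cone is spanned by
the degrees of the variables. It is rational polyhedral, it contains no line, and an ample
class $\theta$ lies in its interior. So there is a positive rational number $\tau$ such that
$\theta-\tau a$ lies on a facet. Let $\ell\colon\Lambda\to\Z$ be the surjective homomorphism
which vanishes on this facet and is non-negative on the cone. As $\ell(\theta)>0$, we have
$\ell(a)>0$.

The class $\theta-\tau a$ is a non-negative rational combination of the degrees of the
variables of level zero. Hence there are a monomial $\mu$ in these variables, and a positive
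integer $j$, such that the common degree of $x^{2j}\mu$ and $y^{3j}\mu$ is a positive multiple
of $\theta$. Call a point of $Y$ \emph{admissible} if $(x,y)\neq(0,0)$ and every coordinate of
level zero is non-zero. We have just seen that admissible points are semistable, so they have
trivial stabilisers in $H$.

As $\ell$ is surjective it defines a subgroup $\mathbb G_m\subset H$, which acts on each
variable through its level. It follows that the levels of the non-zero coordinates of an
admissible point have no common factor. We use this three times.

First set $x=y=1$, set the variables of level zero equal to $1$, and set the others equal to
$0$. Both $A$ and $B$ vanish here, as their monomials have positive level. So this is an
admissible point, and therefore $\ell(a)=1$. This is (1).

Suppose that (2) fails. Set the variables of odd level, which include $x$, equal to zero.
Give the remaining variables other than $y$ general values. Then $(A,B)\neq(0,0)$, so
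$y^3+Ay+B$ has a non-zero root. We get an admissible point whose non-zero coordinates all
have even level, a contradiction.

Suppose that (3) fails. Set the variables of level prime to $3$, which include $y$, equal to
zero. Give the remaining variables other than $x$ general values. Then $B\neq0$, and solving
$x^2=B$ gives a contradiction in the same way.
\end{proof}

\begin{proof}[Proof of \eqref{p_factorial}]
The monomials of $A$ have level $4$, and those of $B$ have level $6$. By (1) of
\eqref{p_form}, either $A$ has a monomial of total degree three, or $B$ has one of total
degree at most five. This monomial contains a variable $u$ of level at least two.

Suppose that $u$ has level at least three. Then $\deg_uA\leq1$. A monomial of $B$ divisible by
$u^2$ would involve only variables of levels $3$ and $0$, contrary to (3) of \eqref{l_level}.
So $Q$ has degree one in $u$, and we apply \eqref{l_principle}.

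Suppose that $u$ has level two. By (2) of \eqref{l_level}, $\deg_uA\leq1$ and
$\deg_uB\leq2$. The equation of $Y$ therefore reads
\[
x^2=B_2u^2+(A_1y+B_1)u+(y^3+A_0y+B_0),
\]
where the $A_i$ and $B_i$ are free of $x$, $y$ and $u$. If $B_2=0$, apply
\eqref{l_principle}. Otherwise apply \eqref{l_chatelet}, with $y$ in the place of $z$.
\end{proof}

\section{Unirationality via curves of high contact}\label{s_contact}

\begin{proposition}\label{p_E}
Let $Y$ be a graded hypersurface $x^2=y^3+Ay+B$, where $A$ and $B$ are free of $x$ and $y$,
$\ord A\geq3$ and $\ord B\geq4$.

If $\ord A=3$ or $\ord B=4$ then $Y$ is unirational.
\end{proposition}

The first lemma is a variant of Manin's construction for del Pezzo surfaces of degree two
\cite{Manin}.

\begin{lemma}\label{l_four}
Let $A\in K[z]$ be monic of degree three, and let $B\in K[z]$ have degree at most four.

Then the surface $S$ given by $x^2=y^3+Ay+B$ is unirational over $K$.
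\end{lemma}
\begin{proof}
Let $t$ be the coefficient of $z^4$ in $B$, and let $s$ and $q$ be indeterminates. If we
substitute $y=(s^2-t)z+q$ then
\[
y^3+Ay+B=s^2z^4+c_3z^3+c_2z^2+c_1z+c_0 .
\]
Put $x=sz^2+x_1z+x_0$, where $x_1=c_3/(2s)$ and $x_0=(c_2-x_1^2)/(2s)$. The equation of $S$
becomes $r_1z+r_0=0$, where $r_1=c_1-2x_1x_0$ and $r_0=c_0-x_0^2$.

We expand in $K(s)((1/q))$. We have $c_3=q+O(1)$, $c_2=O(q)$, $c_1=O(q^2)$ and $c_0=O(q^3)$.
Therefore
\[
r_1=\frac{q^3}{8s^4}+O(q^2)\qquad\text{and}\qquad r_0=-\frac{q^4}{64s^6}+O(q^3).
\]
So $z=-r_0/r_1$ defines a point of $S$ over $K(s,q)$, at which
\[
z=\frac q{8s^2}+O(1)\qquad\text{and}\qquad\frac yz=9s^2-t+O(1/q).
\]
If $y$ and $z$ satisfied a non-trivial polynomial relation over $K$, its part of highest
degree would vanish at $(9s^2-t,1)$. This is impossible. So the map $\Af^2\dashrightarrow S$
is dominant.
\end{proof}

\begin{lemma}\label{l_six}
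Let $Y$ be as in \eqref{p_E}. Suppose that $\ord A=3$ and that the cubic part of $A$ is not a
cube.

If there is a variable $z$ with $\omega(z)>1/6$, $\deg_zA\leq2$ and $\deg_zB=4$, then $Y$ is
unirational.
\end{lemma}
\begin{proof}
Let $W$ be the set of variables other than $x$, $y$ and $z$. Introduce new variables $m$, $v$,
$D$ and $T$, and substitute
\[
z=m+vT\qquad\text{and}\qquad y=T^2-D.
\]
Let $A_i,B_i\in\C[m,W]$ be the Taylor coefficients of $A$ and $B$ at $z=m$. Then
$y^3+Ay+B=T^6+c_4T^4+c_3T^3+c_2T^2+c_1T+c_0$, where
\begin{align*}
c_4&=-3D+A_2v^2+B_4v^4, & c_3&=A_1v+B_3v^3,\\
c_2&=3D^2+A_0-DA_2v^2+B_2v^2, & c_1&=(B_1-DA_1)v,\\
c_0&=B_0-DA_0-D^3 .
\end{align*}
Put $x=T^3+\frac12c_4T+\frac12c_3$. Then
\[
y^3+Ay+B-x^2=\tfrac14\Phi\,T^2+r_1T+r_0,
\]
where $r_1=c_1-\frac12c_3c_4$, $r_0=c_0-\frac14c_3^2$ and $\Phi=4c_2-c_4^2$. Explicitly,
\[
\Phi=3D^2+(2A_2v^2+6B_4v^4)D+4A_0+4B_2v^2-(A_2v^2+B_4v^4)^2 .
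\]
Let $\Sigma$ be the hypersurface $\Phi=0$, in the variables $D$, $m$, $v$ and $W$.

Let $a=\deg x-\deg y$, which has weight $1/6$. Give $D$, $m$ and $v$ the degrees $2a$,
$\deg z$ and $\deg z-a$. These all have positive weight, and $\Phi$ is homogeneous of degree
$4a$. Completing the square in $D$ gives $\Phi=3D'^2-G$. As $\ord B_2\geq2$, the polynomial
$G$ agrees with $-4A_0$ up to terms of order at least four. But $A_0$ is just $A$, with $z$
renamed as $m$. So $G$ has order three and its cubic part is not a cube. In particular $\Phi$
is irreducible, and $\Sigma$ is a graded hypersurface for the lattice generated by the degrees
of its variables. By \eqref{p_D}, $\Sigma$ is unirational.

It remains to check that $T=-r_0/r_1$ defines a dominant map $\Sigma\dashrightarrow Y$. Let
$K=\C(W)$ and let $t=B_4$, a non-zero element of $K$. Embed $\C(\Sigma)$ in the field of
Puiseux series in $1/m$ over the algebraic closure of $K(v)$. The coefficient of $D$ in $\Phi$
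is free of $m$, and the terms free of $D$ have degree at most two in $m$. Hence $D=O(m)$. It
follows that $c_3$ and $c_4$ are $O(m)$, and that
\[
r_1=4tvm^3+O(m^2)\qquad\text{and}\qquad r_0=tm^4+O(m^3).
\]
So $r_1\neq0$ and $T=-m/(4v)+O(1)$. Therefore
\[
z=\frac{3m}4+O(1)\qquad\text{and}\qquad\frac y{z^2}=\frac1{9v^2}+O(1/m).
\]
Suppose that $y$ and $z$ satisfied a non-trivial polynomial relation over $K$. Its leading
part for the weights $(2,1)$ would vanish at $(1/(9v^2),1)$, which is impossible. So $y$, $z$
and $W$ are algebraically independent in $\C(\Sigma)$, and the map is dominant.
\end{proof}

\begin{proof}[Proof of \eqref{p_E}]
The monomials of $A$ have weight $2/3$ and those of $B$ have weight $1$. Once a variable $z$
has been chosen, $K$ will be the field generated by the variables other than $x$, $y$ and $z$.

Suppose that some variable $z$ occurs in $A$ or $B$, that $\deg_zA\leq2$ and $\deg_zB\leq4$,
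and that the coefficient of $z^4$ in $B$ is a constant $\epsilon^2$, possibly zero. Replacing
$x$ by $x+\epsilon z^2$, we get
\[
x^2+2\epsilon xz^2=g=y^3+Ay+B-\epsilon^2z^4,
\]
where $g\in K[y,z]$ has degree three. If $\epsilon=0$ then $g$ involves $z$ and has no term in
$y^2z$, so it is not a polynomial in one linear form. By \eqref{l_cubic}, $Y$ is unirational.

If $\ord B=4$ then a quartic monomial of $B$ contains a variable $z$ of weight at least $1/4$,
and the previous paragraph applies. So assume that $\ord A=3$.

If every variable in the cubic part of $A$ has weight $2/9$, then after a linear change $z^3$
occurs in $A$ with coefficient one. By homogeneity $A$ is a monic cubic in $z$ and
$\deg_zB\leq4$. Apply \eqref{l_four}.

Otherwise the cubic part of $A$ is not a cube, and it involves a variable $z$ of weight
greater than $2/9$. Then $\deg_zA\leq2$ and $\deg_zB\leq4$. If $\deg_zB\leq3$, we are in the
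case $\epsilon=0$ above. If $\deg_zB=4$, apply \eqref{l_six}.
\end{proof}

\section{A smooth irrational example}\label{s_example}

We construct the fivefold of \eqref{t_example}. Let $P\to\PP^2$ be the toric $\PP^4$-bundle
whose homogeneous coordinates have the following degrees:
\[
\begin{array}{cccccc}
t_0,t_1,t_2&x&Y_1&Y_2&Y_3&v\\ \hline
h&\xi&\xi-h&\xi-h&\xi-2h&\xi-4h.
\end{array}
\]
The class $\xi$ is base point free. Let $q$ be a very general section of $2\xi$, and put
\[
F=(q=0),\qquad V=(v=0),\qquad Z=F\cap V.
\]
By Bertini, $F$ is smooth and transverse to every toric stratum.

\begin{lemma}\label{l_pieces}
The varieties $V$ and $F$ are rational and have second Betti number two. The variety $Z$ is
rationally connected but not stably rational.
\end{lemma}
\begin{proof}
$V$ is a $\PP^3$-bundle over $\PP^2$. The generic fibre of $F\to\PP^2$ is a smooth quadric
threefold. It has a rational point, as $\C(\PP^2)$ is a $C_2$ field, and so $F$ is rational.
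Since $F$ is smooth, the quadrics have corank at most one over the points of codimension one,
and so they are integral. Hence $b_2(F)=\rho(F)=2$.

The coefficients of $x^2$, $Y_1^2$, $Y_2^2$ and $Y_3^2$ in $q$ have degrees $0$, $2$, $2$ and
$4$. Thus $Z$ is a very general quadric surface bundle of type $(0,2,2,4)$ over $\PP^2$. It is
rationally connected, as the base and the general fibre are. It is not stably rational by
\cite{HPT}, see also \cite[Corollary 2]{Schreieder}.
\end{proof}

For $i=1$, $2$, $3$ in turn, blow up the intersection of the strict transforms of $V$ and
$(Y_i=0)$. Let $\tilde P$ be the resulting smooth projective toric variety. Its invariant
divisors are the exceptional divisors $E_i$, together with the strict transforms
\[
\tilde V=(\tilde v=0),\qquad D_i=(y_i=0),\qquad D_x,\qquad H_j
\]
of $V$, $(Y_i=0)$, $(x=0)$ and $(t_j=0)$. Note that $\tilde V\cong V$ and that $\tilde V$ is
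disjoint from each $D_i$.

The inverse image $\tilde F$ of $F$ is obtained from $F$ by three blow ups. Their centres are
the smooth connected conic bundles $Z\cap(Y_i=0)$. So $\tilde F$ is smooth and rational,
$b_2(\tilde F)=5$, and $\tilde F$ meets $\tilde V$ transversally in a copy of $Z$.

Both $\tilde V+\tilde F$ and $D_1+D_2+D_3$ have class $3\xi-4h-\sum E_i$. Let
$\mathcal X\subset\tilde P\times\Af^1$ be the family
\[
\tilde v\,q=\epsilon\,y_1y_2y_3 .
\]
Let $X$ be the fibre over a very general value of $\epsilon$, and let
\[
\Delta=\Bigl(\sum_{j=0}^2H_j+\sum_{i=1}^3E_i+\frac12\sum_{i=1}^3D_i\Bigr)\Big|_X .
\]

\begin{proposition}\label{p_example}\
\begin{enumerate}
\item $X$ is connected and $(X,\Delta)$ is log smooth.
\item $2(K_X+\Delta)\sim0$.
\item $\gamma(X,\Delta)\leq3/2$.
\item $X$ is not stably rational.
\end{enumerate}
\end{proposition}
\begin{proof}
Near $\tilde V$ the product $y_1y_2y_3$ does not vanish, so there $\mathcal X$ is the graph of
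$\epsilon=\tilde vq/(y_1y_2y_3)$. Away from $\tilde V$ the central fibre is smooth. Hence, near
$\epsilon=0$, the family is strictly semistable. Its central fibre is $\tilde V\cup\tilde F$,
with double locus $Z$. In particular $X$ is connected.

As $q$ varies, the sections $\tilde vq$ and $y_1y_2y_3$ span a base point free linear system on
$\tilde P$, and $X$ is a general member. So $X$ is smooth and transverse to every toric stratum.
This proves (1).

As $X\sim\sum D_i$ and $X$ is disjoint from $\tilde V$, adjunction gives
\[
K_X\sim-\Bigl(D_x+\sum H_j+\sum E_i\Bigr)\Big|_X .
\]
Since $2D_x\sim\tilde F\sim\sum D_i-\tilde V$, we get (2).

As $H^1(Z,\mathbb Q)=0$, the weight spectral sequence of the degeneration \cite{Steenbrink}
shows that $b_2(X)$ is the dimension of the middle cohomology of
\[
H^0(Z,\mathbb Q)\longrightarrow H^2(\tilde V,\mathbb Q)\oplus H^2(\tilde F,\mathbb Q)
\longrightarrow H^2(Z,\mathbb Q).
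\]
The first map is injective. The second has rank at least two, as $h$ and $\xi$ are independent
on $Z$. Thus $\rho(X)\leq b_2(X)\leq7-1-2=4$. Each of the nine divisors $H_j$, $E_i$ and $D_i$
cuts out a non-zero effective Cartier divisor on the central fibre, and so also on $X$.
Therefore $d\geq15/2$, and $\gamma\leq5+4-15/2$. This is (3).

We use the following result of \cite{NS}, in the form given in \cite[\S2]{NO}. Suppose that the
geometric generic fibre of a proper strictly semistable degeneration is stably rational. Then
the alternating sum of the classes of the strata of the central fibre is the class of a point,
in the free abelian group on stable birational types. By \eqref{l_pieces}, in our case this sum
is
\[
[\tilde V]+[\tilde F]-[Z]=2[\mathrm{pt}]-[Z]\neq[\mathrm{pt}].
\]
So the geometric generic fibre is not stably rational, and hence neither is a very general
fibre. This is (4).
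\end{proof}

\section{Proofs}\label{s_proofs}

\begin{proof}[Proof of \eqref{t_main}]
By \eqref{t_ely}, $X$ is of Fano type. If $\Cox(X)$ is a polynomial ring then $X$ is rational.
Otherwise $Y$ is $2$-rational by \eqref{p_factorial}. As $\Cl(X)$ is torsion free,
$\C(Y)_0=\C(X)$. So $\C(X)$ has a rational extension of degree at most two, and we let $X'$ be
the normalisation of $X$ in this extension.
\end{proof}

\begin{proof}[Proof of \eqref{c_main}]
Unirationality is immediate. A Brauer class on $X$ is unramified, so it vanishes in the rational
field $\C(X')$. By corestriction it is killed by two.
\end{proof}

\begin{proof}[Proof of \eqref{t_example}]
Let $(X,\Delta)$ be the pair of \eqref{p_example}. By \eqref{c_main}, $X$ is unirational, and so
it is simply connected. If $\gamma$ were less than $3/2$, then \cite[1.8]{BMSZ} and purity of the
branch locus would imply that $X$ is rational. Hence $\gamma=3/2$. For $n>5$, take the product
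with $\PP^{n-5}$ and add the coordinate hyperplanes to the boundary.
\end{proof}

\begin{proof}[Proof of \eqref{t_singular}]
By \cite[2.2.4, 2.4.1]{BMSZ}, $X$ is birational to a projective variety which carries a
divisorially log terminal pair with nef anti-log canonical divisor and absolute complexity at most
$\gamma(X,\Delta)$. So in (1), as in (2) and (3), we may assume that $X$ is projective. We may
also assume that $\Cox(X)$ is not a polynomial ring.

If $\gamma<5/3$ then $Y$ is $2$-rational, by (2) of \eqref{p_form}. If moreover $\Cl(X)$ is
torsion free then $\C(Y)_0=\C(X)$. This proves (2).

As $Y$ dominates $X$, the variety $X$ is unirational whenever $Y$ is. By \eqref{p_form} and
\eqref{p_E}, this holds unless $Q=x^2-y^3-Ay-B$ with $\ord A\geq4$ and $\ord B=5$. This proves
(3). In the excluded case $\gamma\geq11/6$, by (3) of \eqref{p_form}, and this proves (1).
\end{proof}

\end{document}
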